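# Dominations in grids without a computer: the Roman domination number and the growth rates

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove by hand the formula of Rao and Talon for the Roman domination number of every rectangular grid. The known proof relies on large $(\min,+)$ matrix computations. Ours uses two discharging rules along the border, together with direct counting for grids of at most five lines. We also give a one-page proof of the theorem of Gangloff and Talon: the numbers of dominating, total dominating, minimal dominating and minimal total dominating sets of grids have computable growth rates.

## Introduction

A computation uses time, memory and energy, and it can establish a formula without explaining it. The domination problems studied here turn out to need only pencil and paper.

Talon's thesis [15] has three principal new results: a formula for the 2-domination number of grids, a formula for their Roman domination number, and the existence and computability of four growth rates. We give complete new proofs of the second and the third. We do not reprove the 2-domination formula, nor the numerical estimates of the thesis.

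Let $G_{n,m}$ be the grid with $n$ lines and $m$ columns. In the Roman domination problem, each cell receives zero, one or two troops, and each cell with none must have a neighbour with two. The least possible number of troops is $\gamma_R(n,m)$. We set $F(n,m)=\lfloor 2(nm+n+m)/5\rfloor$.

**Theorem 1** ([14], [15, Section 2.3.1]). *For all $1\le n\le m$,*
$$
\gamma_R(n,m)=\begin{cases}
\lceil 2m/3\rceil & \text{if } n=1,\\
m+1 & \text{if } n=2,\\
\lceil 3m/2\rceil & \text{if } n=3 \text{ and } m\equiv1 \pmod 4,\\
\lceil 3m/2\rceil+1 & \text{if } n=3 \text{ and } m\not\equiv1 \pmod 4,\\
2m & \text{if } n=4 \text{ and } m\notin\{5,6\},\\
F(n,m)-1 & \text{if } n\ge5 \text{ and } n\equiv m\equiv4 \pmod 5, \text{ or } n=m=7,\\
F(n,m) & \text{otherwise.}
\end{cases}
$$

The last two cases regroup the formulas listed in [15] for $n\ge5$. The table printed there omits $\gamma_R(4,4)=8$ and gives $12$ for $\gamma_R(4,6)$, whose value is $13$.

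Narrow grids were studied by Dreyer [7] and Cockayne et al. [4], and Pavlič and Žerovnik [13] reached eight lines by computer. Currò [6] proved the general upper bound. Rao and Talon [14] obtained the lower bound by computing the *loss* on a thick border, following Guichard [10] and Gonçalves et al. [9]. We keep their notion of loss, and replace the computation by discharging. Our rules show that the loss exceeds a baseline by some $\sigma\ge0$. They also show that a side whose length is not $4$ modulo $5$ contributes at least $2$ to $\sigma$.

The second theorem concerns counting.

**Theorem 2** ([8], [15, Sections 3.3 and 3.4]). *Let $C_{n,m}$ count the dominating, total dominating, minimal dominating or minimal total dominating sets of $G_{n,m}$. In each case there is a constant $\nu$ such that $C_{n,m}=\nu^{nm+o(nm)}$ as $n,m\to\infty$. Moreover, $\nu$ can be computed within $1/r$ in time $2^{O(r^2)}$.*

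The original proof uses completion algorithms for subshifts, the block-gluing property, and a theorem of Pavlov and Schraudner. Ours uses two elementary inequalities on hypergraph transversals. See Mertens [12] for later work on the first of these growth rates.

**Organisation of the paper.** Section 1 gives the definitions, and Section 2 proves Theorem 1. Section 3, which is independent of them, proves Theorem 2. No result from the literature is needed.

## 1. Definitions and notations

Cells are pairs $(x,y)$ with $1\le x\le m$ and $1\le y\le n$. Line 1 is at the bottom.

**Definition.** Let $S$ be a set of cells, called **stones**. A stone **covers** itself and its neighbours. An uncovered cell is a **hole**. The **cost** of $S$ is $w(S)=2|S|+\#\text{holes}$.

Putting two troops on each stone and one on each hole shows that $\gamma_R=\min_S w(S)$, a known reformulation [2].

**Definition.** Two distinct stones are **close** when they differ by at most one in each coordinate. They form a **domino** when they are neighbours.

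For the lower bounds, we fix a set $S$ of minimum cost $w$. Among these sets we choose one with the fewest stones, and then with the fewest dominoes.

**Lemma 3.**

(a) *A stone on the border is close to no stone.*

(b) *No cell is covered three times, and a stone which is close to another shares no covered cell with a third.*

(c) *No hole is diagonally adjacent to a stone of a domino.*

*Proof.* Every stone has at least three *private* cells, covered by it alone: otherwise we could delete it without increasing the cost. Two close stones share two cells, and a border stone covers at most four. This gives (a).

Different stones close to $s$ share different pairs of cells with $s$, so $s$ is close to at most one stone. Among three stones covering the same cell, one is close to the other two. Hence no cell is covered three times. A stone of a close pair has no non-private cells other than the two it shares with its partner, and (b) follows.

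For (c), suppose up to symmetry and translation that $(0,0),(1,0)$ are stones and $(-1,1)$ is a hole. Moving $(0,0)$ to $(-1,1)$ fills this hole and uncovers at most $(0,-1)$. It destroys a domino and creates none, a contradiction. ∎

**Lemma 4.** *Suppose that three consecutive cells of line $y$ are covered by no stone of lines $1,\dots,y$. Then the middle one is a hole, or both outer ones are.*

*Proof.* Otherwise the middle cell and an outer cell are covered by a domino of line $y+1$. The third cell is not a hole by Lemma 3(c). So line $y+1$ has three consecutive stones, contradicting Lemma 3(b). ∎

## 2. The Roman domination number

### 2.1. The upper bounds

We use the classical diagonal pattern [3, 5]. Each of the five sets
$$L_c=\{(x,y)\in\mathbb Z^2: x-2y\equiv c \pmod 5\}$$
covers every cell of $\mathbb Z^2$ exactly once. Restrict $L_c$ to the grid. The holes then correspond to the points of $L_c$ among the $2(n+m)$ outside cells adjacent to the grid. Averaging over $c$ gives $\gamma_R\le F(n,m)$.

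If $n=5p-1$ and $m=5q-1$, then $L_0$ gives $5pq-p-q+1$ stones and $2(p+q-2)$ holes. Its cost is $10pq-2=F(n,m)-1$.

The stones $(2,1),(4,2),(1,3),(3,4)$ cover $G_{4,4}$. Reflecting them in line 4 and in column 4 covers $G_{7,7}$ with 12 stones, at cost $24=F(7,7)-1$.

Reflecting the $4\times4$ block in its last column, once or twice in succession, gives cost $2m$ for $n=4$ and $m=7,10$. The set $L_0$ does so for $m=9$. Appending $4\times4$ blocks gives cost $2m$ for all $m\ge7$.

For $n=1$, cut the path into triples and a remainder. For $n=2$, put one stone in each odd column, alternating between the lines. For $n=3$, take $(x,2)$ for $x\equiv1\pmod 4$, and $(x,1),(x,3)$ for $x\equiv3\pmod 4$.

### 2.2. Small number of lines

Here $n\le5$ and $m\ge n$.

**One or two lines.** For $n=1$, a stone covers at most three cells, so $w\ge2m/3$. For $n=2$, it covers at most four, so $w\ge m$. Equality would require a partition into neighbourhoods of size four. The first column would then force the stones $(2,1)$ and $(2,2)$, whose neighbourhoods overlap.

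**Three lines.** A *fault* is a hole, a twice-covered cell, or a stone in an end column. If there are $f$ faults and $k$ stones in the middle line, counting covered cells gives $2w-3m=f-k$. It suffices to show that $f-k\ge1$, with equality only if $m\equiv1\pmod 4$.

If $k=0$, each end column contains a fault. Otherwise the middle stones cut the grid into $k+1$ stretches. Consider one of them, which by symmetry lies to the right of a stone $(j,2)$. If $j=m$, this stone is a fault. If $(j+1,2)$ is a stone, two cells are covered twice. Otherwise column $j+1$ has no stone, and we look at its two border cells.

- If both are holes, we have two faults.
- If only one is a hole, say $(j+1,3)$, then $(j+2,1)$ is a stone. Avoiding a second fault forces the stone $(j+3,3)$, then $m\ge j+4$, and then the stones $(j+5,1),(j+5,2)$. This contradicts Lemma 3(a).
- If neither is a hole, then $(j+2,1)$ and $(j+2,3)$ are stones, and $(j+2,2)$ is covered twice. There is a second fault unless $(j+4,2)$ is a stone.

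So each stretch has a fault of its own. Moreover, $f=k+1$ forces the middle stones to occupy columns $1,5,\dots,m$.

**Four or five lines.** Let column $j$ have $k_j$ stones and $h_j$ holes. Set $g_j=\max(k_j-1,0)$, with $g_0=g_1$ and $g_{m+1}=g_m$, and define
$$e_j=2k_j+h_j-2+g_{j-1}-2g_j+g_{j+1}.$$
Then $\sum_j e_j=w-2m$. If $k_j\ge1$, then $e_j=h_j+g_{j-1}+g_{j+1}$. If $k_j=0$, the covered cells of the column are covered from the side. Hence $e_j\ge n-4$, and $e_j\ge n-3$ for an end column.

For $n=4$ we obtain $w\ge2m$. If equality holds, then $e_1=e_2=e_3=0$. This successively forces single stones in columns $1,2,3,4$, in lines $2,4,1,3$ up to symmetry. The same argument from the other end puts the stone of column $m-3$ in line 2 or 3. Hence $m\notin\{5,6\}$.

For $n=5$ we must prove that $\sum_j e_j\ge\lfloor 2m/5\rfloor+2$.

1. **The first column.** We have $e_1\ge1$, and $e_1\ge2$ if $k_1=0$. If $e_1=k_1=1$, the stone covers three cells of column 1, and the stones of column 2 lie in the other two lines. In particular, $(2,3)$ is not a stone.

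2. **Five consecutive $e_j$ sum to at least 2.** If $e_j=e_{j+1}=0$, columns $j-1,\dots,j+2$ have at most one stone each, and the middle two have no holes. Their stones must then lie in lines $5,2,4,1$, up to symmetry. So there are no three consecutive zeros, and only $0,0,1,0,0$ remains to be excluded. This sequence forces the lines $2,4,1,4,2$ up to symmetry, which leaves two holes in the middle column.

3. **We have $e_1+e_2+e_3\ge2$.** The values $1,0,0$ would put the single stone of column 1 in a corner, contradicting point 1.

4. **We have $e_1+\dots+e_5\ge3$.** Otherwise the values are $1,0,1,0,0$. Then $k_1=1$, and we may assume that columns 3 and 4 have single stones in lines 5 and 2. By point 1, $(3,3)$ is a hole. So $e_3=1$ forces $(2,1)$ to be the only stone of column 2. This column then has a hole, contradicting $e_2=0$.

For $m\ge6$, choose $a,b\in\{1,3,5\}$ with $a+b\le m$ and $a+b\equiv m\pmod5$. Cut off $a$ columns on the left and $b$ on the right, and group the rest by fives. This gives
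$$\sum_j e_j\ge\frac{a+b}2+1+\frac{2(m-a-b)}5=\left\lfloor\frac{2m}5\right\rfloor+2.$$

For $m=5$, only the values $1,0,1,0,1$ remain to be excluded. They imply $k_1=k_5=1$, $k_3\le1$ and $k_2,k_4\ge1$. If $k_2=1$, the first three columns have their stones in lines $2,4,1$, up to symmetry. Then $(3,3)$ is a hole, so $(4,5)$ is the only stone of column 4, and this column has a hole. The case $k_4=1$ is symmetric. Otherwise, point 1 and Lemma 3(a) show that columns 2 and 4 both have their stones in lines 1 and 5. Then $e_3\ge2$, a contradiction.

### 2.3. Arbitrary height: discharging along the border

From now on $n,m\ge6$, in either order. We define
$$\sigma=5w-2(nm+n+m)+8. \tag{1}$$
Since $w$ is an integer, $\sigma\ge0$ implies $w\ge F(n,m)-1$, and $\sigma\ge4$ implies $w\ge F(n,m)$.

The definitions and rules below are written for the bottom side and the bottom-left corner. They apply to all sides and corners by symmetry.

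**Definition.** The stones of line 1 have **type A** for the bottom side, and those of line 2 have **type B**. By Lemma 3(a) they lie in distinct columns, and we list them from left to right. Two consecutive stones delimit a **gap**, of type AA, BB or AB (in either order). Its **length** $d$ is the difference between their columns. An AB gap is **short** if $d=2$ and **long** if $d=3$. A type A stone between two short gaps is the centre of a **valley**.

The list is not empty, since a line of holes could be improved by adding a stone. Corners are never covered twice. Any other border cell covered twice is the middle of an AA gap of length 2.

**Definition.** A **defect** is a hole off the border, a pair of close stones, or an **overlap**: a cell off the border covered by two stones which are not close.

We assign the following initial charges.

- Among the defects, a hole gets 3, a close pair gets 4 and an overlap gets 2.
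- A gap containing $u$ holes and $v$ twice-covered cells of its side gets $2u+3v-1$.
- A corner gets 3 if it is a stone, and 1 if it is otherwise covered. If it is a hole, it gets $2+2u'$. Here $u'$ counts the other holes which, along its two sides, precede the first stone of the list.

**Lemma 5.** *The charges sum to $\sigma$.*

*Proof.* Let $h$ and $o$ count all holes and all twice-covered cells. Let $\alpha$ be the number of type A stones, summed over the four sides. Then $5|S|-\alpha=nm-h+o$, so the loss is
$$5w-2nm=2\alpha+3h+2o.$$
Consider a side of length $\ell$ with $a$ stones of type A, $b$ of type B, $k$ corner stones, $u$ holes and $v$ twice-covered cells. We have $3a-k+b=\ell-u+v$, hence
$$2a+3u+2v-\ell=2u+3v+k-(a+b).$$
The side has $a+b-1$ gaps. Now sum over the sides, subtract 3 for each corner hole since it was counted twice, and add 8 and the charges of the defects. ∎

**Rule 1.** A type A stone gives 1 to each adjacent short gap and takes 1 from each other adjacent gap. If it is first or last in the list, it also takes 1 from the corresponding corner.

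A stone of type A for two sides is treated separately for each. The corners remain non-negative, and the other charges along a side become:

| Object | Charge |
|---|---|
| type A stone with $s$ adjacent short gaps | $2-2s$ |
| AB gap | $0$ if $d=2$, and $2d-6$ otherwise |
| AA gap | $0$ if $d=2$, and $2d-9$ otherwise |
| BB gap | $2d-3$ |

**Rule 2.** Each negative charge is brought to zero by a defect, which is said to *serve* the gap or valley concerned.

- A BB gap of length 1 takes 1 from its own domino.
- An AA gap of length 4 takes 1 from a hole of line 2 between its ends. Such a hole exists by Lemma 4.
- An AA gap of length 3 takes 3 from such a hole if there is one. Otherwise its two inner cells in line 2 are covered by a domino of line 3, from which it takes 3.
- A valley with centre $(x,1)$ takes 2, by the first of the following cases which applies.
  - **(i)** If $(x,3)$ is a stone, it takes 2 from the overlap $(x,2)$.
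  - **(ii)** If line 3 has a stone in columns $x-2,\dots,x+2$, that stone is close to one of $(x\pm2,2)$. The valley takes 2 from one such pair.
  - **(iii)** If $(x,3)$ is a hole, it takes 2 from it.
  - **(iv)** Otherwise both $(x\pm1,3)$ are holes by Lemma 4, and it takes 1 from each. *Exception:* if one of them serves an AA gap of length 3 of another side, the valley takes 2 from the other one.

We locate the charge of a gap on a border cell nearest to its middle. The remaining charge of a close pair is split equally between the two cells it shares.

**Definition.** The corner is **good** if $S$ contains $(2,1),(4,2),(1,3)$ (*first kind*) or $(1,2),(2,4),(3,1)$ (*second kind*). Otherwise it is **bad**.

```
. . . .        . * . .
* . . .        . . . .
. . . *        * . . .        * . . . *
. * . .        . . * .        . . * . .
first kind     second kind    a valley
```

**Lemma 6.** *A defect can be left negative by Rule 2 only next to a corner stone, and that corner can pay the deficit. After this payment, all charges are non-negative, and the $3\times3$ square at each bad corner carries at least 2.*

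*Proof.* A side draws only on its first three lines, so opposite sides never compete. One side alone does not overdraw: a hole or an overlap serves it at most once, and a close pair serves one gap or at most two valleys. An overlap cannot serve two sides, because its stones must be aligned perpendicularly to the side served.

It remains to consider a hole or a pair in $\{2,3\}^2$ serving both the bottom and the left side. By Lemma 3(a), the square $\{1,2\}^2$ contains at most one stone, which we call $s$. The bottom side draws on $\{2,3\}^2$ only in two ways:

- through a gap or a valley starting at $s$;
- through a valley starting at $(3,2)$ and served by the domino $(3,2),(3,3)$. This domino can serve the left side only if $s=(1,1)$.

The same holds for the left side after transposition. Up to transposition, there are four cases.

**First case: there is no $s$.** There is no competition. If $(2,1)$ or $(1,2)$ is a hole, the corner keeps at least 2. Otherwise $(3,1)$ and $(1,3)$ are stones, so $(2,2)$ is a hole which serves nothing.

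**Second case: $s=(2,2)$.** The corner keeps 2. Each side takes at most 2 from a common pair. The only possible common hole is $(3,3)$, under case (iv), and it is overdrawn only if both valleys use the exception. For the bottom valley, this requires $m=6$ and an AA gap from $(6,2)$ to $(6,5)$. For the left valley, it requires $n=6$ and the stone $(5,6)$. These two conditions together contradict Lemma 3(a).

**Third case: $s=(1,1)$.** Let $t$ be the number of cells among $(3,2),(2,3)$ which are not stones. The corner and its stone together hold $1+2t$.

- If $t=2$, only the hole $(2,2)$ can be overdrawn, by at most 3.
- If $t=1$, only a domino can be overdrawn, by at most 1.
- If $t=0$, the close pair $(3,2),(2,3)$ serves nothing, and nothing is overdrawn.

Each time, the square keeps at least 2.

**Fourth case: $s=(2,1)$.** The only possible common defect is the hole $(3,2)$, wanted by a bottom AA gap and by a left valley under case (iv). If the gap has length 3, the exception applies. Otherwise at most $1+2$ is taken.

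Suppose that this corner is bad. If $(4,2)$ is not a stone, then $s$ keeps 2. Otherwise $(1,3)$ is not a stone, and the cell $(2,3)$ is a hole or is covered by $(2,3)$, $(3,3)$ or $(2,4)$. The first three possibilities give a defect which serves nothing: the hole $(2,3)$, the overlap $(2,2)$, or the pair $(3,3),(4,2)$, which puts 2 on $(3,2)$. In the remaining one, the left side starts with a BB gap of length 3, whose charge is 3. ∎

In particular, $\sigma\ge0$.

### 2.4. Sides with little charge

**Lemma 7.** *A side of length 6 has a bad corner.*

*Proof.* A good left corner provides $(2,1),(4,2)$ or $(1,2),(3,1)$. A good right corner provides $(5,1),(3,2)$ or $(6,2),(4,1)$. Each combination contradicts Lemma 3(a). ∎

**Lemma 8.** *Let $n\ge8$ and $m\not\equiv4\pmod 5$. Then the first five lines carry a charge of at least 2. If $m=8$, then the first four lines carry at least 2, or $\sigma\ge4$.*

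**Idea of the proof:** *unless we find such a charge, short and long gaps alternate along the side, as in the sets $L_c$. This determines $m$ modulo 5.*

*Proof.* By Lemmas 6 and 7, we may assume that both bottom corners are good and that $m\ge7$. The first and last gaps are then short. Call the columns $4,\dots,m-3$ *central*. Each type B stone is central or lies in column 1 or $m$.

We first check what the other sides can take. The top side takes nothing from the first five lines. The left and right sides take nothing from a central hole or overlap, nor from a pair with a central stone.

Every other defect met below lies next to a corner of the second kind, apart from one case treated explicitly in Step 3. At such a corner, say on the left, the left side draws on the first five lines only through the BB gap or the valley starting at $(2,4)$. It takes at most 2, either from a pair containing $(2,4)$ or from the hole $(3,5)$.

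Call a defect *unused* if it does not serve the bottom side. An unused defect met below thus keeps at least 2, except that the hole $(3,5)$ and its mirror image may keep only 1.

At each step we assume that no charge of 2 has been found so far. All charges found lie in the first four lines, except at the places marked $(\star)$.

**Step 1: the possible gaps.** Every type A stone is adjacent to a short gap, for otherwise it holds 2. AB gaps with $d\ge4$ and BB gaps with $d\ge3$ hold at least 2. A BB gap with $d=2$ contains an unused overlap, and with $d=1$ its domino keeps 3. An AA gap with $d\ge4$ has a hole in line 2 by Lemma 4, and this hole keeps at least 2. So every gap is short, long, or AA of length 2 or 3.

**Step 2: there is no valley.** Let $(x,1)$ be the centre of a valley. Then $x\in\{3,m-2\}$ or $6\le x\le m-5$. We follow the cases of Rule 2.

*Case (i).* No stone is close to $(x,3)$, by Lemma 3(b). This excludes $x=3$, where $(2,4)$ is a stone, and likewise $x=m-2$. If one of $(x\pm1,4)$ is a hole, it is unused. If one of $(x\pm2,4)$ is a stone, the cell below it is an unused overlap. Otherwise both $(x\pm1,5)$ are stones, and $(x,5)$ is an unused overlap $(\star)$.

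*Case (ii).* The pair keeps 2 unless it serves two valleys. It is then, up to reflection, the domino $(x+2,2),(x+2,3)$. Consider the cells $(x-1,3)$ and $(x,3)$. If one is a hole, it is unused. If one is covered from line 3, we get a second pair, containing $(x-2,2)$ and serving at most one valley. Otherwise they are covered by an unused domino of line 4.

*Case (iii).* Either one of $(x\pm1,3)$ is an unused hole, or both $(x\pm1,4)$ are stones and $(x,4)$ is an unused overlap.

*Case (iv).* Neither hole serves another side, so each keeps 2.

Every type A stone is therefore adjacent to exactly one short gap.

**Step 3: if $(x,1)$ and $(x+2,2)$ are stones, then so are $(x+1,4)$ and $(x-1,3)$.** The mirror statement follows by symmetry. Note that $x\ne3$ by Step 2.

If $x=m-2$, the good corner provides $(x+1,4)$. Otherwise consider the cell $(x+1,3)$. A stone of line 3 covering it creates the unused overlap $(x,2)$, or an unused pair with $(x+2,2)$. For $x=2$ only the second can occur, since $(1,3)$ is a stone.

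If $(x+1,3)$ is a hole, it keeps 3, unless $x=2$ and it serves a left valley centred at $(1,3)$. That valley is then in case (iii). So either $(3,4)$ is a hole which serves nothing, or $(4,4)$ is a stone and $(4,3)$ is an unused overlap. We conclude that $(x+1,4)$ is a stone.

If $x=2$, the good corner provides $(x-1,3)$. Otherwise consider the cell $(x,3)$. As a hole, it would be unused. Any stone covering it, other than $(x-1,3)$, would form an unused pair with $(x+1,4)$. So $(x-1,3)$ is a stone.

**Step 4: short and long gaps alternate.** We use Step 3 to exclude the other patterns.

- *Two short gaps meet at $(x,2)$.* Then both $(x\pm1,4)$ are stones, and $(x,4)$ is an unused overlap.

- *Two long gaps meet at $(x,2)$, or an AA gap has ends $(x\pm1,1)$.* Then $(x,y)$ and $(x\pm2,y+1)$ are stones, with $y=2$ in the first situation and $y=3$ in the second $(\star)$. Consider the three cells of line $y+2$ centred on column $x$. A stone in a line at most $y+2$ covering one of them creates an unused overlap or pair. Otherwise Lemma 4 gives a central hole, which keeps 3, or two holes, which keep at least 1 each.

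- *An AA gap has ends $(x,1)$ and $(x+3,1)$.* Then $(x+1,3)$, $(x+2,3)$, $(x-1,4)$ and $(x+4,4)$ are stones, and the domino keeps 1. Consider the cells $(x,5),(x+1,5),(x+2,5)$. By Lemma 3(b), a stone of the first five lines covering one of them must be close to $(x-1,4)$ or $(x+4,4)$. That pair leaves at least 1 in line 4, which makes 2 with the domino. If there is no such stone, Lemma 4 shows that one of the central cells $(x+1,5),(x+2,5)$ is a hole. With the domino, it gives a charge of 4 $(\star)$.

The gaps thus have lengths $2,3,2,\dots,3,2$, and the first and last stones have different types. Hence these lengths sum to $m-2$. This gives $m\equiv4\pmod5$, a contradiction.

Finally, let $m=8$. The first $(\star)$ requires $m\ge11$. The second requires two type B stones six columns apart, whereas their columns belong to $\{1,4,5,8\}$. The third gives $\sigma\ge4$. ∎

**End of the proof of Theorem 1.** Let $6\le n\le m$. If $n\equiv m\equiv4\pmod5$ or $n=m=7$, the bound $\sigma\ge0$ suffices. In the other cases we show that $\sigma\ge4$. By (1),
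$$\sigma\equiv3(n+1)(m+1)\pmod5.$$

- If $n=6$, there are two bad corners by Lemma 7, and Lemma 6 applies.
- If exactly one dimension is $4$ modulo $5$, it is at least 9. Lemma 8 applies to a side whose length is the other dimension. So $\sigma\ge2$, and 5 divides $\sigma$.
- If neither dimension is $4$ modulo $5$ and $m\ge10$, apply Lemma 8 to the left and right sides. The two bands of five columns are disjoint.
- If $(n,m)=(7,8)$, Lemma 8 applied to the left side gives $\sigma\ge2$, and $\sigma\equiv1\pmod5$.
- If $(n,m)=(8,8)$, apply the second part of Lemma 8 to two opposite sides.

These cases are exhaustive. ∎

## 3. The growth rates

A *transversal* of a hypergraph is a set of vertices meeting every edge. Dominating sets are the transversals of the closed neighbourhoods, and total dominating sets are those of the open neighbourhoods (see for instance [11]).

**Notation.** For a finite hypergraph $H$ with non-empty edges, $t(H)$ denotes either the number of its transversals or the number of its minimal transversals. The hypergraph $H[U]$ has vertex set $U$, and its edges are those of $H$ contained in $U$.

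The first inequality below is the counting form of Berge's product rule [1].

**Lemma 9.** *For both meanings of $t$:*

(a) *$t(H_1\cup H_2)\le t(H_1)\,t(H_2)$, with equality when the vertex sets are disjoint;*

(b) *$t(H[U])\le t(H)$.*

*Proof.* (a) A transversal of the union is determined by its traces on the two vertex sets. A minimal transversal $T$ contains minimal transversals $T_1$ and $T_2$ of $H_1$ and $H_2$, and minimality gives $T=T_1\cup T_2$. When the vertex sets are disjoint, the two choices are independent.

(b) Add all vertices outside $U$ to a transversal $T$ of $H[U]$. This gives a transversal of $H$ whose trace on $U$ is $T$. If $T$ is minimal, any minimal transversal of $H$ inside this set still has trace $T$. ∎

**Proof of Theorem 2.** Let $B$ be the closed or open neighbourhood of the origin in $\mathbb Z^2$, according to the problem. Let $H$ be the corresponding neighbourhood hypergraph of $G_{n,m}$, so that $C_{n,m}=t(H)$. Let $H_k$ have vertex set $\{0,\dots,k+1\}^2$ and edges $v+B$ for $v\in\{1,\dots,k\}^2$. We set $a_k=t(H_k)$. For $n,m\ge3$, we claim that
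$$a_k^{\lfloor\frac{n-1}{k+3}\rfloor\lfloor\frac{m-1}{k+3}\rfloor}\ \le\ C_{n,m}\ \le\ a_k^{nm/k^2}\,32^{(k+1)(n+m)}.$$

*Lower bound.* Arrange squares of side $k+2$ in an array avoiding the border, separated by single lines and columns. Their union induces in $H$ a disjoint union of copies of $H_k$. We apply Lemma 9(b), and then the equality in Lemma 9(a).

*Upper bound.* Pack squares of side $k$ in the grid, avoiding the border and leaving at most $(k+1)(n+m)$ cells. Each square gives a copy of $H_k$. Each remaining cell gives a one-edge hypergraph on its closed neighbourhood, for which $t\le32$. The union of all these hypergraphs is $H$, and we apply Lemma 9(a).

Letting $n,m\to\infty$, we obtain for every $k$
$$\frac{\log_2a_k}{(k+3)^2}\le\liminf\frac{\log_2C_{n,m}}{nm}\le\limsup\frac{\log_2C_{n,m}}{nm}\le\frac{\log_2a_k}{k^2}.$$
Since $1\le a_k\le2^{(k+2)^2}$, the outer terms differ by at most $15/k$. So the limit exists, and we call it $\log_2\nu$. As $\nu\le2$, we also have $\nu=a_k^{1/(k+3)^2}+O(1/k)$, with an explicit constant. Listing all subsets computes $a_k$ in time $2^{O(k^2)}$, and it suffices to take $k$ proportional to $r$. ∎

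**Remark.** The identification of $\log_2\nu$ with the entropy, also proved in [15], follows as well. Let $N_k$ count the $k\times k$ patterns of the corresponding subsets of $\mathbb Z^2$. The proof of Lemma 9(b), with superfluous vertices deleted one at a time, gives $a_k\le N_{k+2}$. Conversely, let $T$ be a minimal transversal in $\mathbb Z^2$. Each of its elements in $\{2,\dots,k-1\}^2$ is the only element of $T$ in some edge of $H_k$. So a minimal transversal of $H_k$ inside $T$ agrees with $T$ on that square. Hence $N_{k-2}\le a_k$, an inequality which is immediate in the non-minimal problems.

## Conclusions and perspectives

The proof of Theorem 1 explains the congruence condition in the formula: in a large grid, a side can be free of charge only if its length is $4$ modulo $5$. It also explains the exception $G_{7,7}$, where opposite sides are near enough to share a single central overlap.

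It would be interesting to find such rules for the domination and 2-domination numbers. The latter seems harder, since its formula for seven lines has period 18.
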